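\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\cT}{\mathcal T}\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\nl}{\mathsf n}\newcommand{\sk}{\mathsf k}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
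\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{Freezing of the energy of a soliton:\\ arbitrary internal modes and exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a soliton of the generalized NLS on $\R^3$ which moves in a small potential $\epsilon V$ with mechanical energy of order $\epsilon$. Bambusi and Maspero proved that this energy varies by $O(\epsilon^{3/2})$ over times $\epsilon^{-r}$, provided the linearized operator has no nonzero eigenvalue and no threshold resonance. We prove that the energy is frozen under the sole assumptions that give orbital stability. No Fermi Golden Rule and no nonresonance condition is needed. For Gevrey nonlinearities the variation is at most $C\epsilon^{\nu}\log^N(\epsilon^{-1}+|t|)$ for all $t$, where $\nu=3/2$ if the thresholds are regular and $\nu\ge7/6$ in every case. Under the original spectral assumptions and for analytic nonlinearities, we obtain the bound $C\epsilon^{3/2}$ up to times $\exp(c\epsilon^{-1/2})$.
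\end{abstract}

\section{Introduction and Statement of the Main Results}

\subsection{Introduction}

We study the equation
\begin{equation}\label{NLS}
i\partial_t\psi=-\Delta\psi-\beta'(|\psi|^2)\psi+\epsilon V(x)\psi,\qquad x\in\R^3 .
\end{equation}
The potential $V\in W^{1,\infty}\cap L^{3/2}$ is real, and $\beta\in C^\infty(\R,\R)$ satisfies
\begin{equation}\label{growth}
\beta(0)=\beta'(0)=0,\qquad |\beta^{(k)}(y)|\le C_k\la y\ra^{1+p-k},\qquad p<2 .
\end{equation}
Increasing $p$ if necessary, we assume $p\ge3/2$. Let $e^{i\cE t}b$ be a stable soliton of the equation with $\epsilon=0$. For small $\epsilon>0$ it moves, in first approximation, as a particle with Hamiltonian
\[
H_{mech}(\bp,\bq)=\frac{|\bp|^2}{2m}+\epsilon V^{eff}(\bq),\qquad
m=\tfrac12\|b\|_{L^2}^2,\qquad V^{eff}(\bq)=\int V(x+\bq)b^2(x)\,dx .
\]
The question is for how long the particle keeps its energy, in spite of its coupling with the rest of the field.

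One line of research compares the trajectory of the soliton with a mechanical one over a limited time, see e.g.\ \cite{FGJS,HZ}. A second one describes the behaviour as $t\to\infty$, see e.g.\ \cite{GS,CM}. The closest result to ours lies in between and is due to Bambusi and Maspero \cite{BM}. For a Schwartz potential and data $O(\epsilon^{1/2})$-close to a soliton of energy $O(\epsilon)$, they prove that $H_{mech}$ changes by $O(\epsilon^{3/2})$ for $|t|\le\epsilon^{-r}$, for every $r$. They assume that the linearized operator has neither nonzero eigenvalues nor threshold resonances, and they expect that the first of these assumptions can be removed. In \cite[Remark 3.2]{BFS} it is indicated how to control also the angular momentum, for central potentials and on the same time scale. We know of no improvement of the time scale or of the spectral assumptions.

Internal modes are a real obstacle: with amplitude $\epsilon^{1/2}$ they store as much energy as the particle has. The usual treatment \cite{BC,B,GS} shows that they decay, at the price of nonresonance conditions and of a Fermi Golden Rule. The argument given here does not need to know whether they decay.

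\subsection{Main results}

We identify $\mathbb C$ with $\R^2$, put $\la u,v\ra=\mathrm{Re}\int u\bar v$, and denote by $J$ the real matrix of multiplication by $-i$. When dealing with spectra and Fourier transforms in time we complexify $\R^2$, and $i$ is then the new imaginary unit. Set
\[
\nl(u)=-\beta'(|u|^2)u,\qquad H_0=-\Delta+\cE,\qquad W=\nl'(b),\qquad \cL=H_0+W,\qquad L=J\cL .
\]
Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] For $\cE$ in an open interval of $(0,\infty)$, the equation $H_0b+\nl(b)=0$ has a smooth family of positive radial Schwartz solutions $b=b_\cE$. We fix one of them.
\item[(H2)] $\frac{d}{d\cE}\|b_\cE\|^2_{L^2}>0$.
\item[(H3)] The kernel of $\cL$ is spanned by $Jb$ and the $\partial_jb$, and $\cL$ has exactly one negative eigenvalue.
\end{itemize}
The last property is automatic for the constrained minimizers considered in \cite{BM}. The two further assumptions of \cite{BM}, taken together, amount to the following ones.
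\begin{itemize}
\item[(H4)] The equations $Lv=\pm i\cE v$ have no nonzero solution with $\la x\ra^{-s}v\in L^2$ for all $s>1/2$.
\item[(H5)] $L$ has no nonzero eigenvalue.
\end{itemize}
Put $\mu=0$ if (H4) holds, $\mu=1$ if $\pm i\cE$ are eigenvalues of $L$, and $\mu=1/2$ otherwise. Define
\[
\nu=1+\frac1{2+4\mu},\qquad\text{so that}\quad \nu=\tfrac32,\ \tfrac54,\ \tfrac76\quad\text{for}\quad\mu=0,\ \tfrac12,\ 1 .
\]
We call $\beta$ \emph{Gevrey} if $|\beta^{(k)}|\le C^{k+1}(k!)^{s_0}$ for all $k$ on a neighbourhood of $[0,\|b\|_{L^\infty}^2]$, for some $s_0\ge1$. We call it \emph{analytic} if one can take $s_0=1$.

\begin{theorem}\label{main}
Assume (H1)--(H3) and fix $K_0>0$. There are $\epsilon_0,C>0$ with the following property. Let $0<\epsilon<\epsilon_0$ and suppose that, for some $\alpha_0,\bq_0$,
\begin{equation}\label{data}
\|\psi_0-e^{i\alpha_0}b(\cdot-\bq_0)\|_{H^1}\le K_0\epsilon^{1/2}.
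\end{equation}
Then the solution of \eqref{NLS} is global, and there are $C^1$ functions $\alpha,\bq$ such that
\[
\|\psi(t)-e^{i\alpha(t)}b(\cdot-\bq(t))\|_{H^1}\le C\epsilon^{1/2},\qquad t\in\R .
\]
Put $\bp(t)=\mathrm{Im}\int\bar\psi\nabla\psi$ and $H(t)=H_{mech}(\bp(t),\bq(t))$.
\begin{itemize}
\item[(i)] For every $\kappa>0$ there is $C_\kappa$ such that
\[
|H(t)-H(0)|\le C_\kappa\,\epsilon^\nu(\epsilon^{-1}+|t|)^\kappa,\qquad t\in\R .
\]
\item[(ii)] If $\beta$ is Gevrey, there is $N$, independent of $\epsilon$ and $\psi_0$, such that
\[
|H(t)-H(0)|\le C\epsilon^\nu\log^N(\epsilon^{-1}+|t|),\qquad t\in\R .
\]
\end{itemize}
\end{theorem}

\begin{corollary}
For all $\kappa,r>0$ one has $|H(t)-H(0)|\le C_{\kappa,r}\,\epsilon^{\nu-\kappa}$ for $|t|\le\epsilon^{-r}$. If $\beta$ is Gevrey, a bound $C_\kappa\epsilon^{\nu-\kappa}$ holds for $|t|\le\exp(\epsilon^{-\kappa/N})$.
\end{corollary}

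Under the spectral assumptions of \cite{BM} there is no loss, and the exponent in the time scale is explicit.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main}, assume also (H4), (H5) and that $\beta$ is analytic. Then there are $c,C>0$ such that
\[
|H(t)-H(0)|\le C\epsilon^{3/2}\qquad\text{for}\quad |t|\le\exp(c\,\epsilon^{-1/2}).
\]
\end{theorem}

\begin{remark}
The condition $H_{mech}=O(\epsilon)$ forces $\bp=O(\epsilon^{1/2})$, so \eqref{data} describes the same data as in \cite{BM}. The modulation momentum used there differs from $\bp$ by $O(\epsilon)$, while mass and centre differ by $O(\epsilon^{1/2})$. This changes $H$ by $O(\epsilon^{3/2})$, so our estimates hold for those parameters too.
\end{remark}

\begin{remark}
Internal modes and embedded eigenvalues do not affect $\nu$. We have not been able to reach $\nu=3/2$ when (H4) fails, nor to remove the slowly growing factors in Theorem \ref{main}. We do not claim that the time scales are optimal.
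\end{remark}

\subsection{Scheme of the proof}

Orbital stability bounds the solution on the whole time axis, so one can apply Fourier multipliers in time to it. The first step shows that, up to a remainder which is square integrable in time, the time spectrum of the solution lies in narrow windows around the integer combinations of $\cE$ and of the internal frequencies. The second step uses a sawtooth multiplier, which on each window acts as $\partial_t$ with the carrier frequency removed. It satisfies the Leibniz rule on windowed functions, so it generates an approximate symmetry. The corresponding Noether charge is $H_{mech}$.

This charge is a relative of the almost invariants of modulated Fourier expansions. The replacement of nearly resonant frequencies by resonant ones is taken from the finite dimensional works \cite{GHL,BGPP}. The inversion in a Wiener algebra in Section \ref{linear} follows an idea of Beceanu \cite{Bec}. Theorem \ref{main2} uses the classical iteration for almost invariant slow manifolds, see \cite{Nei,KW}.

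Section \ref{coord} introduces coordinates and Section \ref{linear} contains the linear estimates. The two steps above occupy Sections \ref{local} and \ref{energy}. Theorem \ref{main2} is proved in Section \ref{analytic}. The auxiliary lemmas are proved in the appendices.

\section{Adapted coordinates}\label{coord}

Put $h=\epsilon^{1/2}$, $u=e^{\cE tJ}\psi$ and $\omega(u,v)=\la u,Jv\ra$. Then
\[
\dot u=J\nabla E(u),\qquad E(u)=\tfrac12\int|\nabla u|^2+\cE|u|^2-\beta(|u|^2)+h^2V|u|^2 .
\]
We write $E_0$ for $E$ with $h=0$. For $\sigma=(\bq,\gamma)\in\R^4$ let $g_\sigma v=e^{-\gamma J}v(\cdot-\bq)$ and $b_\sigma=g_\sigma b$. The generators of this action are $A_j=-\partial_j$ ($j\le3$) and $A_4=-J$. With $\xi_j=-\frac12x_jJb$ and $\xi_4=\partial_\cE b$ one has, for $a,a'\le4$,
\[
LA_ab=0,\quad L\xi_a=A_ab,\quad \omega(A_ab,\xi_{a'})=c_a\delta_{aa'},\quad
\omega(A_ab,A_{a'}b)=\omega(\xi_a,\xi_{a'})=0,
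\]
where $c_1=c_2=c_3=m/2$ and $c_4<0$. Let $\cV$ be the $\omega$-orthogonal of these eight vectors. Under (H1)--(H3), $\la\cL v,v\ra\gtrsim\|v\|_{H^1}^2$ on $\cV$ \cite{W}. Hence $L$ is skew-adjoint on $\cV\cap H^1$ with the scalar product $\la\cL\,\cdot,\cdot\ra$.

\begin{lemma}\label{eig}
$L$ has finitely many eigenvalues $\pm i\omega_j$ with $0<\omega_j\neq\cE$. They have finite multiplicity and exponentially decaying eigenfunctions.
\end{lemma}

The proof is in Appendix \ref{appA}. Let $\xi_5,\dots,\xi_d$ be a real basis of the sum of these eigenspaces. Let $P_c$ be the projection along the span of the $A_ab$ and the $\xi_k$ onto its $\omega$-orthogonal $\cV_c$. Define
\[
\widetilde L=LP_c-(1-P_c)=JH_0+B,\qquad B_\sigma=g_\sigma Bg_\sigma^{-1},\qquad \widetilde L_\sigma=JH_0+B_\sigma .
\]
Thus $B$ is $JW$ plus an operator of finite rank. Fix $\mathsf a>0$ such that $b$, the $\xi_k$ and their derivatives are $O(e^{-3\mathsf a|x|})$. If $\beta$ is Gevrey, interior regularity for elliptic systems with Gevrey (or analytic) data \cite{Fr}, applied on unit balls, gives
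\begin{equation}\label{gev}
|\partial^\alpha b|+|\partial^\alpha\xi_k|\le C^{|\alpha|+1}(\alpha!)^{s_0}e^{-3\mathsf a|x|}.
\end{equation}

\begin{lemma}\label{orb}
For small $h$ the solution is global and can be written as
\[
u=b_\sigma+hw,\qquad w=g_\sigma(Z\cdot\xi)+f,\qquad Z\in\R^d,\quad f\in g_\sigma\cV_c,
\]
with $\sigma\in C^1$ and $|Z|+\|f\|_{H^1}\lesssim1$ on $\R$. Moreover $Z_4(t)=Z_4(0)+O(h)$, and $\|u\|_{L^2(I;L^\infty)}\lesssim1$ on all unit intervals $I$.
\end{lemma}

\begin{proof}
While $hw$ is small, the implicit function theorem determines $\sigma$ from the conditions $\omega(g_\sigma\xi_a,w)=0$, $a\le4$. Write $g_\sigma^{-1}w=\sum_{a\le4}Z_a\xi_a+v$ with $v\in\cV$. Then
\begin{align*}
\|u\|_{L^2}^2&=2m-2hc_4Z_4+h^2\|w\|_{L^2}^2,\\
E(u)&=E_0(b)+\tfrac{h^2}2\Big(\sum_{a\le4}c_aZ_a^2+\la\cL v,v\ra\Big)+O(h^2+h^3\|w\|_{H^1}^3).
\end{align*}
Both quantities are conserved. The first controls $Z_4$, and the second then controls the other components. A continuity argument gives the bounds for all times. The last assertion follows from the local Strichartz bounds for subcritical $H^1$ solutions \cite[Ch.~4]{Caz}.
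\end{proof}

Put $s=\dot\sigma/h$ and $W_\sigma=\nl'(b_\sigma)$. Then
\begin{align}
\dot w&=J(H_0+W_\sigma)w-s\cdot g_\sigma Ab+h\cR,\label{weq}\\
\cR&=J\int_0^1(1-\vartheta)\,\nl''(b_\sigma+\vartheta hw)[w,w]\,d\vartheta+JV(b_\sigma+hw).\nonumber
\end{align}
Write $Z_k=\la g_\sigma\xi_k^*,w\ra$, where the dual vectors $\xi_k^*$ are again smooth and localized. Differentiating these relations and the orthogonality conditions, we get
\begin{equation}\label{sys}
s=(Z_1,\dots,Z_4)+h\cG_0,\qquad \dot Z=L_dZ+h\cG_1,\qquad \dot f=\widetilde L_\sigma f+h\cF .
\end{equation}
The matrix $L_d$ is diagonalizable, with eigenvalues $0$ and $\pm i\omega_j$. The functions $\cG_0,\cG_1,\cF$ of $U=(\sigma,Z,f)$ are defined by
\begin{align*}
c_a\cG_{0,a}&=-\omega(g_\sigma(s\cdot A)\xi_a,w)-\omega(g_\sigma\xi_a,\cR),\\
\cG_{1,k}&=\la g_\sigma(s\cdot A)\xi_k^*,w\ra+\la g_\sigma\xi_k^*,\cR\ra,\\
\cF&=\cR-g_\sigma\big[\cG_0\cdot Ab+(s\cdot A)(Z\cdot\xi)+\cG_1\cdot\xi\big].
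\end{align*}
The first line, with $s$ as in \eqref{sys}, is a linear system for $\cG_0$ whose matrix is $O(h)$-close to $\mathrm{diag}(c_a)$. In particular $|\dot\sigma|\lesssim h$.

Since $\bp_j=\omega(A_ju,u)$ and $\dot\bp=-h^2\int\nabla V|u|^2$, we have
\begin{equation}\label{newton}
\bp=hm(Z_1,Z_2,Z_3)+O(h^2),\quad \dot\bq=\frac{\bp}m+O(h^2),\quad \dot\bp=-h^2\nabla V^{eff}(\bq)+O(h^3).
\end{equation}
Consequently $|H|\lesssim h^2$, $|\dot H|\lesssim h^4$, and
\begin{equation}\label{HZ}
\sum_{a\le4}c_aZ_a^2+V^{eff}(\bq)=h^{-2}H(t)+\mathrm{const}+O(h).
\end{equation}

\section{Linear estimates}\label{linear}

We fix the parameters for the proof of Theorem \ref{main}. Given a time $t_1$, put
\[
T=h^{-2}+|t_1|,\qquad K=\lceil\log^3T\rceil .
\]
In case (i) let $\Lambda=T^\kappa$ and $k_0=\lceil8/\kappa\rceil$. In case (ii) let $\Lambda=K^{N_0}$ and $k_0=K$. We shall prove that
\begin{equation}\label{goal}
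|H(t_1)-H(0)|\lesssim h^{2\nu}\Lambda^{10},
\end{equation}
which is the theorem after renaming the exponents. As $|H|\lesssim h^2$, we may assume that $\Lambda\le h^{-1/10}$ and that $h$ is as small as we wish.

The constants $C$ in the expressions $K^C$ below do not depend on $h$, $T$ or $N_0$. Taking $N_0$ large and $h$ small, we may therefore assume $K^C\le\Lambda^{1/2}$ for all of them. Set
\[
\eta=h^{1/(1+2\mu)}\Lambda,\qquad \lambda=h/\eta,\qquad M=\eta^{-\mu}.
\]
Then
\begin{equation}\label{par}
h\le\lambda,\qquad M(\lambda+h^{1/2})\le2\Lambda^{-1},\qquad hM^2\le\eta,\qquad (K^C\lambda)^{k_0}\le T^{-4}.
\end{equation}

Let $Y=L^{\mathfrak r}$ with $1/\mathfrak r=1/6+1/\log T$, and let $Y_1=L^2+L^\infty$. Multiplication by a function in $L^{\mathfrak s}$, where $1/\mathfrak s=1-2/\mathfrak r$, maps $Y$ to its dual $Y'$. For small $h$ one has $3/2\le\mathfrak s\le3/p$. For functions of time we use the norm
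\[
\|F\|_T=\sup_{t_0}\|F\|_{L^2(t_0,t_0+T)},
\]
and we write $\|F\|_{T,Y}$ to specify the spatial norm. The letter $\sk$ denotes a probability measure on $\R$, which may change from line to line. Note that $\|\sk*F\|_T\le\|F\|_T$. Finally, let
\[
GF(t)=\int_0^\infty e^{-t'/T}e^{t'JH_0}F(t-t')\,dt'.
\]

\begin{lemma}\label{wiener}
Let $\chi=0$ if $\mu=0$. Otherwise let $\chi$ be a smooth cutoff at scale $\eta$, equal to $1$ within distance $\eta/2$ of $\pm\cE$ and supported within distance $\eta$. There is a convolution operator $\cM$ such that $\cM(1-GB)=1-\chi(-i\partial_t)$. Its kernel is a measure with values in the bounded operators on $Y_1$, and
\[
\int d|\cM|\lesssim M,\qquad \int\min(1,h|t|)\,d|\cM|\lesssim Mh^{1/2}+M\lambda .
\]
If $\mu=0$, the term $M\lambda$ is absent and $T\ge1$ is arbitrary.
\end{lemma}

The proof is in Appendix \ref{appA}.

\begin{proposition}\label{lin}
Let $v\in L^\infty(\R;H^1)$ solve $\dot v=\widetilde L_{\sigma(t)}v+F$.
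\begin{itemize}
\item[(a)] If the time spectrum of $v$ avoids the support of $\chi$, then
\[
\|v\|_Y\le K^CM\,\sk*\|F\|_{Y'}+\rho_0,\qquad\text{with}\quad \|\rho_0\|_T\le K^CM\|v\|_{L^\infty L^2}.
\]
\item[(b)] If $\mu=0$ and $h$ is small, then $\|v\|_{T,L^6}\lesssim\|F\|_{T,L^{6/5}}+\|v\|_{L^\infty L^2}$, uniformly in $T\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $v_0=G(F+v/T)$, so that $v=v_0+GB_\sigma v$. Fix $t_*$ and $\sigma_*=\sigma(t_*)$. Then
\[
v=g_{\sigma_*}\cM g_{\sigma_*}^{-1}\big[v_0+G(B_\sigma-B_{\sigma_*})v\big].
\]
We have $\|e^{tJH_0}\|_{L^1\cap L^2\to Y_1}\lesssim\la t\ra^{-3/2}$ and $\|B_{\sigma(t)}-B_{\sigma_*}\|_{Y_1\to L^1\cap L^2}\lesssim\min(1,h|t-t_*|)$. Evaluating at $t_*$, which is arbitrary, we get
\[
\|v\|_{Y_1}\le|\cM|*\|v_0\|_{Y_1}+k'*\|v\|_{Y_1},\qquad k'=C\min(1,h|t|)\,\big(|\cM|*\la\cdot\ra^{-3/2}\big).
\]
The weight $\min(1,h|t|)$ is subadditive, so Lemma \ref{wiener} and \eqref{par} give $\int k'\le1/2$. By iteration,
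\begin{equation}\label{Y1}
\|v\|_{Y_1}\lesssim M\,\sk*\|v_0\|_{Y_1}.
\end{equation}

The bound $\|e^{tJH_0}\|_{Y'\to Y}\lesssim|t|^{-1+3/\log T}$ gives $\|GF\|_Y\lesssim\log T\;\sk*\|F\|_{Y'}$. The endpoint Strichartz estimate \cite{KT} is $\|e^{tJH_0}\varphi\|_{L^2L^6}\lesssim\|\varphi\|_{L^2}$. By interpolation with $L^\infty L^2$ it implies $\|e^{tJH_0}\varphi\|_{T,Y}\lesssim\|\varphi\|_{L^2}$, since $T^{3/\log T}=e^3$. Minkowski's inequality then gives
\[
\|Gv/T\|_{T,Y}+\|Gv/T\|_{T,L^6}\lesssim\|v\|_{L^\infty L^2}.
\]
As $Y\subset Y_1$ and $B_\sigma:Y_1\to Y'$, inserting \eqref{Y1} in $v=v_0+GB_\sigma v$ proves (a).

For (b) argue in the same way, using $\|GF\|_{T,L^6}\lesssim\|F\|_{T,L^{6/5}}$. This is the inhomogeneous endpoint estimate of \cite{KT}, summed over intervals of length $T$ with the help of the damping.
\end{proof}

\section{Localization in frequency}\label{local}

Let $\varpi\in\R^{d_0}$ be the vector whose components are $\cE$ and the $\omega_j$. For $n\ge1$ define
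\[
S_n=\{l\cdot\varpi+\tau:\ l\in\mathbb Z^{d_0},\ |l|_1\le n,\ |\tau|\le n\eta\}.
\]
Then $S_n+S_{n'}\subset S_{n+n'}$. For $n\le K$, convolve the indicator of $S_n+[-\eta/2,\eta/2]$ with an even bump of Gevrey class $2$ and integral one, supported in $[-\eta/4,\eta/4]$. Let $\Pi_n$ be the Fourier multiplier in time with this symbol, and put $\Pi_n^\perp=1-\Pi_n$. The symbol equals $1$ near $S_n$ and is supported in $S_{n+1}$.

We call a kernel \emph{good} if it is bounded by $K^C\eta\exp(-c|\eta t|^{1/2})$. Since $|S_{n+1}|\le K^C\eta$, the kernels of $\Pi_n$ and $\partial_t\Pi_n$ are good. With $\ell=K^3/\eta$, every good kernel $k$ satisfies
\begin{equation}\label{tail}
\int_{|t|\ge\ell}|k(t)|\,\big(K\la\eta t\ra\big)^{CK}dt\le T^{-10}.
\end{equation}

\begin{lemma}\label{H2}
For $n\le K$ one has $\|\Pi_nf\|_{H^2}+\|\Pi_nw\|_{H^2}\le K^C$ and $|\Pi_n^\perp\sigma|\le K^C\lambda$.
\end{lemma}

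\begin{proof}
By \eqref{growth}, $\|h\cR\|_{L^2}\lesssim1+\|w\|_{L^6}^3\|hw\|_{L^\infty}^2$. By Lemma \ref{orb} this has bounded integral over unit intervals. Applying $\Pi_n$ to \eqref{weq} and \eqref{sys}, we can thus bound $H_0\Pi_nw$ and $H_0\Pi_nf$ in $L^2$. The last estimate follows from $|\dot\sigma|\lesssim h$.
\end{proof}

For a triple $U=(\sigma,Z,f)$ and a function space $\cX$, put $|U|_\cX=\lambda^{-1}|\sigma|+|Z|+\|f\|_\cX$. We write $|U|_\sharp$ when $\cX=L^3\cap L^\infty$. Interpolation for the $L^3$ norm, and the inequality $\|f\|_{L^\infty}\lesssim R\|f\|_Y+R^{-1/2}\|f\|_{H^2}$ for $R\ge1$, show that
\begin{equation}\label{interp}
|U|_{H^2}\le K^{C_0}\quad\Longrightarrow\quad|U|_\sharp\le K^C|U|_Y^{1/3}.
\end{equation}
Given $t_*$, we write $\sigma_*=\sigma(t_*)$ and $U_*=(\sigma_*,0,0)$.

\begin{definition}
A map $\cN(U)$ with values in $\R^n$, $Y$ or $Y'$, possibly depending on $\sigma_*$, is \emph{admissible} if for every $C_0$ the following holds, uniformly in $\sigma_*$.
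\begin{itemize}
\item[(A1)] $\|\cN(U)\|\le T$ if $|Z|+\|f\|_{H^1}\le K^{C_0}$. On the ball $|U-U_*|_{H^1}\le K^{C_0}$ one has $\|\cN(U)-\cN(U')\|\le K^C|U-U'|_Y$.
\item[(A2)] On the ball $|U-U_*|_{H^2}\le K^{C_0}$, for $1\le j\le k_0$,
\[
\|d^j\cN(U)[U_1,\dots,U_j]\|\le K^{Cj}\lambda^{(j-2)_+}|U_1|_Y|U_2|_\sharp\cdots|U_j|_\sharp .
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{adm}
The maps $\cG_0$, $\cG_1$, $w$ (with values in $Y$), $\cF$ and $\lambda^{-1}(B_\sigma-B_{\sigma_*})f$ (with values in $Y'$) are admissible.
\end{lemma}

\begin{proof}
For $j\le k_0+5$, the derivatives of order $j$ of $b$ and of the $\xi_k$ are bounded by $K^{C(j+1)}e^{-3\mathsf a|x|}$. Those of $\nl$ are bounded by $K^{C(j+1)}$ near the disc $|u|\le\|b\|_{L^\infty}$. In case (i) this holds because $k_0$ is fixed, and in case (ii) by the Gevrey assumption and \eqref{gev}. Such bounds survive a fixed number of products and compositions, since the Leibniz and Fa\`a di Bruno formulas have at most $(Cj)^j\le K^{Cj}$ terms.

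Consider $\cR$. Property (A1) follows from H\"older's inequality and the pointwise bounds
\[
|\partial_w\cR|\lesssim b_\sigma|w|+|w|^2+|w|^{2p}+|V|,\qquad
|\partial_\sigma\cR|\lesssim e^{-\mathsf a|x-\bq|}(1+|w|^{2p}).
\]
On the ball of (A2), $hw$ is uniformly small. Each derivative in $\sigma$ brings a factor $\lambda$, by the definition of the norms. Each derivative in $(Z,f)$, except for at most two, brings a factor $h\le\lambda$. Since $\nl''(0)=0$, in every term the function produced by $U_1$ is multiplied by a localized factor, or by $V$, or by at least two factors from $L^3\cap L^\infty$. The multiplier therefore belongs to $L^{\mathfrak s}$, and (A2) follows.

The maps in the statement are built from $\cR$, from $w$ and from the localized profiles. They are at most quadratic in $(Z,f)$ when $h=0$, so the same count applies. For the last map use also $|\sigma-\sigma_*|\le K^{C_0}\lambda$.
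\end{proof}

Let $\mathcal P$ be the Taylor polynomial of degree $k_0-1$ at $U_*$ of an admissible map $\cN$. For $|t-t_*|\le\ell$ we have $|\Pi_KU(t)-U_*|_{H^2}\le K^C$ by Lemma \ref{H2}. Hence (A2) and \eqref{par} give
\begin{equation}\label{taylor}
\|(\cN-\mathcal P)(\Pi_KU(t))\|\le T^{-3},\qquad|t-t_*|\le\ell,
\end{equation}
and the same bound holds for the first differential. For larger $|t-t_*|$, the values of $\cN$ and of the monomials of $\mathcal P$ are at most $T(K\la\eta(t-t_*)\ra)^{CK}$. By \eqref{tail}, these times contribute $O(T^{-9})$ to the convolution with a good kernel evaluated at $t_*$.

Define
\[
\theta_n=\exp(-n^{1/3}),\qquad \rho(t)=\max_{1\le n\le K}\big(|\Pi_n^\perp U(t)|_Y-\theta_n\big)_+ .
\]
The function $\rho$ is bounded, and $T^{-2}\le\theta_K\le T^{-1}$.

\begin{lemma}\label{comp}
If $\cN$ is admissible and $n\le K$, then $\|\Pi_n^\perp[\cN(U)](t_*)\|\le K^C\big(\theta_n+\sk*\rho(t_*)\big)$.
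\end{lemma}

\begin{proof}
It is enough to make estimates for $|t-t_*|\le\ell$. By (A1) we may replace $U$ by $\Pi_KU$, with an error $K^C(\theta_K+\rho(t))$. By \eqref{taylor} we may then replace $\cN$ by $\mathcal P$. Write
\[
\Pi_KU-U_*=\sum_{i=1}^KU_i,\qquad U_1=\Pi_1U-U_*,\qquad U_i=(\Pi_i-\Pi_{i-1})U\quad(i\ge2).
\]
The spectrum of $U_i$ lies in $S_{i+1}$, and $|U_i|_{H^2}\le K^C$, $|U_i|_Y\le K^C(\theta_i+\rho)$.

A monomial $d^j\cN(U_*)[U_{i_1},\dots,U_{i_j}]$ is annihilated by $\Pi_n^\perp$ unless $I:=\sum_li_l>n-j$. Assume $I>n-j$, and let $i_1$ be the largest index. If $\rho(t)\ge\theta_{i_1}$, the monomial is bounded by $K^{Cj}\lambda^{(j-2)_+}\rho(t)$. Otherwise $\rho(t)\le\theta_{i_l}$ for every $l$, and \eqref{interp} gives the bound
\[
K^{Cj}\lambda^{(j-2)_+}\,\theta_{i_1}\prod_{l\ge2}\theta_{i_l}^{1/3}.
\]
By concavity,
\[
I^{1/3}\le i_1^{1/3}+\tfrac13i_1^{-2/3}\sum_{l\ge2}i_l\le i_1^{1/3}+\tfrac13\sum_{l\ge2}i_l^{1/3}.
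\]
So the product of the $\theta$'s is at most $\theta_I\le e^j\theta_n$. There are at most $K^j$ monomials of degree $j$. Since $K^C\lambda\le1/2$, the sum over $j$ is at most $K^C(\theta_n+\rho(t))$.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{loc}
One has $\|\Pi_K^\perp w\|_{T,Y}\le K^CM$ and $\|\Pi_K^\perp\sigma\|_T+\|\Pi_K^\perp s\|_T\le K^C\lambda M$.
\end{proposition}

\begin{proof}
Apply $\Pi_n^\perp$ to \eqref{sys}. On functions whose spectrum avoids $S_1$, the operators $\partial_t-L_d$ and $\partial_t$ are inverted by kernels of $L^1$ norm $O(1/\eta)$. Using Lemma \ref{comp} first for $Z$, then for $s$, and finally $\dot\sigma=hs$, we get
\begin{equation}\label{fin}
|\Pi_n^\perp Z|+|\Pi_n^\perp s|+\lambda^{-1}|\Pi_n^\perp\sigma|\le K^C\lambda(\theta_n+\sk*\rho).
\end{equation}
The function $v=\Pi_n^\perp f$ solves $\dot v=\widetilde L_{\sigma(t)}v+F$, where
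\[
F(t_*)=\Pi_n^\perp\big[(B_\sigma-B_{\sigma_*})f+h\cF\big](t_*).
\]
Lemmas \ref{adm} and \ref{comp} give $\|F\|_{Y'}\le K^C\lambda(\theta_n+\sk*\rho)$. By Proposition \ref{lin}(a) and \eqref{fin},
\[
|\Pi_n^\perp U|_Y\le K^CM\lambda(\theta_n+\sk*\rho)+\rho_n,\qquad\|\rho_n\|_T\le K^CM .
\]
By \eqref{par}, $K^CM\lambda\le1/(2K)$. Subtract $\theta_n$, take positive parts and sum over $n\le K$. This gives $\|\rho\|_T\le\frac12\|\rho\|_T+K^CM$, so $\|\rho\|_T\le K^CM$. Since $\|\theta_K\|_T\le1$, the claim follows from \eqref{fin} and from Lemma \ref{comp} applied to $w$, both with $n=K$.
\end{proof}

\section{Estimate of the energy}\label{energy}

We now work with $Q=(\sigma,s,w)$. Put $\pi_a=\omega(g_\sigma A_ab,w)$, which equals $c_aZ_a$ along the solution. Define $\cH(Q)$ by
\[
h^{-2}\big(E(b_\sigma+hw)-E_0(b)\big)-s\cdot\pi=\tfrac12\la H_0w,w\ra+\cH(Q).
\]
Then $\cH=\cH_0+h\cH_1$, where
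\begin{align*}
\cH_0&=\tfrac12\la W_\sigma w,w\ra-s\cdot\pi+\tfrac12V^{eff}(\bq),\\
\cH_1&=\tfrac12\int_0^1(1-\vartheta)^2\la\nl''(b_\sigma+\vartheta hw)[w,w],w\ra\,d\vartheta+\la Vb_\sigma,w\ra+\tfrac h2\la Vw,w\ra .
\end{align*}
Along the solution one has
\begin{equation}\label{EL}
(-J\partial_t-H_0)w=\nabla_w\cH=:\cJ,\qquad\partial_s\cH=-\pi,\qquad\partial_\sigma\cH=-\dot\pi/h .
\end{equation}
The first identity is \eqref{weq}. The third follows from $\la\nabla E(u),g_\sigma A_ab\ra=\omega(\dot u,g_\sigma A_ab)=h\,\omega(\dot w,g_\sigma A_ab)$.

As in Lemma \ref{adm}, $\cH$ and the components of $d\cH$ are admissible functions of $Q$, so \eqref{taylor} holds for them. Write $\|Q\|=|\sigma|+|s|+\|w\|_Y$. On the set $|s|+\|w\|_{H^1}\le K^{C_0}$, H\"older's inequality and \eqref{growth} give, for $i=0,1$,
\begin{equation}\label{d23}
|d^2\cH_i[Q_1,Q_2]|\le K^C\|Q_1\|\|Q_2\|,\qquad
|d^3\cH_i[Q_1,Q_2,Q_3]|\le K^C\|Q_1\|\|Q_2\|\|Q_3\|_{H^2}.
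\end{equation}
Here $\|Q\|_{H^2}=|\sigma|+|s|+\|w\|_{H^2}$.

\begin{lemma}\label{saw}
There is a real even multiplier $\fe$ whose symbol equals $1$ near $[-\eta,\eta]$, and such that, with $\fd=\partial_t\fe$:
\begin{itemize}
\item[(a)] the kernels of $\fe$ and $\eta^{-1}\fd$ are good;
\item[(b)] $\fd(FF')=F\,\fd F'+F'\,\fd F$ whenever $F,F'$ have polynomial growth and spectra in $S_n$, $S_{n'}$ with $n+n'\le K^3$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{appB}. The kernel $k_\fd$ of $\fd$ is odd, and $\int|t\,k_\fd(t)|\,dt\le K^C$.

Let $\varphi$ be a real Schwartz function with integral one and spectrum in $[-1,1]$. Put $\varphi_h(t)=h\varphi(ht)$ and
\[
\zeta(t)=\int_0^{t_1}\varphi_h(t-t')\,dt'.
\]
Then $\zeta$ has spectrum in $[-h,h]\subset S_1$, and
\[
\fd\zeta=\dot\zeta=\varphi_h-\varphi_h(\cdot-t_1),\qquad|\zeta|+h^{-1}|\dot\zeta|\lesssim\la t/T\ra^{-2},\qquad\textstyle\int|\dot\zeta|\lesssim1 .
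\]
Split $Q=Q^\flat+Q^\perp$ with $Q^\flat=\Pi_KQ$. For bounded functions $A,v$ of time with values in dual spaces, define the symmetric expression
\[
\cB(A,v)=\int\zeta\big(\la A,\fd v\ra+\la\fd A,v\ra\big)+\dot\zeta\la A,v\ra\,dt .
\]

\begin{lemma}\label{leib}
\begin{itemize}
\item[(a)] $|\cB(A,v)|\le K^Ch\|A\|_T\|v\|_T$, and $\cB(A,w^\flat)=0$.
\item[(b)] If $A=\cN(Q^\flat)$ with $\cN$ admissible, and $v$ is bounded by $K^C$, then
\[
|\cB(A,v)|\le K^CT^{-2},\qquad\|\fd A-d\cN(Q^\flat)\fd Q^\flat\|\le K^CT^{-3}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\fd$ is skew-adjoint, $\cB(A,v)=-\int\la\Gamma_A,v\ra\,dt$, where
\[
\Gamma_A=\fd(\zeta A)-\zeta\fd A-\dot\zeta A=\int k_\fd(t')\big(\zeta(t-t')-\zeta(t)\big)\big(A(t-t')-A(t)\big)\,dt'.
\]
The bound on $\dot\zeta$ gives the inequality in (a). By Lemma \ref{saw}(b), $\Gamma_{w^\flat}=0$, which gives the identity in (a) by symmetry.

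For (b), fix $t_*$ and replace $\cN$ by its Taylor polynomial $\mathcal P$. The function $\mathcal P(Q^\flat)$ has spectrum in $S_{K(K+1)}$. By Lemma \ref{saw}(b), it satisfies the chain rule exactly and its $\Gamma$ vanishes. The difference is controlled by \eqref{taylor} and \eqref{tail}. To integrate it in $t_*$, use $\int|\zeta(t_*-t')-\zeta(t_*)|\,dt_*\lesssim|t'|$.
\end{proof}

In the rest of this section, $\approx$ means equality up to $O(K^C\eta)$. Recall that $\eta\lambda=h$ and $hM^2\le\eta$.

\begin{lemma}\label{LA}
$\displaystyle\int\zeta\,d\cH(Q)[\fd Q]\,dt\approx-\int\dot\zeta\,\cH(Q)\,dt$.
\end{lemma}

\begin{proof}
Write
\[
d\cH(Q)[\fd Q]=d\cH(Q^\flat)[\fd Q^\flat]+\Big\{d^2\cH(Q^\flat)[\fd Q^\flat,Q^\perp]+d\cH(Q^\flat)[\fd Q^\perp]\Big\}+I_1+I_2,
\]
where, with $Q_\vartheta=Q^\flat+\vartheta Q^\perp$,
\[
I_1=\int_0^1(1-\vartheta)\,d^3\cH(Q_\vartheta)[Q^\perp,Q^\perp,\fd Q^\flat]\,d\vartheta,\qquad
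I_2=\int_0^1d^2\cH(Q_\vartheta)[Q^\perp,\fd Q^\perp]\,d\vartheta .
\]
Apply Lemma \ref{leib}(b) to $\cH$ and to $d\cH$. The first two terms, integrated against $\zeta$, give
\[
-\int\dot\zeta\,\big(\cH(Q^\flat)+d\cH(Q^\flat)Q^\perp\big)\,dt+O(K^CT^{-2}).
\]
By \eqref{d23} and Proposition \ref{loc}, this integral differs from $\int\dot\zeta\,\cH(Q)\,dt$ by at most $K^ChM^2$. It remains to show that $\int\zeta I_1\approx0$ and $\int\zeta I_2\approx0$. In both, the contribution of $h\cH_1$ is at most $K^ChM^2$, so we consider only $\cH_0$.

The function $\cH_0$ is a polynomial of degree two in $(s,w)$. Hence every nonzero term of $d^3\cH_0$ contains a derivative in $\sigma$. Moreover $|\fd\sigma^\flat|\le K^Ch$ and $\|\fd Q^\flat\|_{H^2}\le K^C\eta$. Therefore
\[
|I_1|\le K^C\big(h\|Q^\perp\|^2+\eta|\sigma^\perp|\,\|Q^\perp\|\big),
\]
and Proposition \ref{loc} gives $|\int\zeta I_1|\le K^ChM^2$.

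In $I_2$ the operator $\fd$ yields a factor $K^C\eta$. Any occurrence of $\sigma^\perp$ or $s^\perp$ yields a factor $\lambda$. Terms with such an occurrence thus contribute at most $K^C\eta\lambda M^2$. The only other term is $\la W_{\sigma_\vartheta}w^\perp,\fd w^\perp\ra$. Put $\widetilde W=\zeta W_{\sigma_\vartheta}$. Since $k_\fd$ is odd and $\widetilde W$ is symmetric,
\[
\int\la\widetilde Ww^\perp,\fd w^\perp\ra\,dt=\frac12\iint k_\fd(t-t')\big\la(\widetilde W(t)-\widetilde W(t'))w^\perp(t),w^\perp(t')\big\ra\,dt\,dt'.
\]
As $\|\partial_t\widetilde W\|_{Y\to Y'}\le K^Ch\la t/T\ra^{-2}$, this too is at most $K^ChM^2$.
\end{proof}

\begin{lemma}\label{LB}
$\displaystyle2\int\zeta\la\cJ,\fd w\ra\,dt\approx-\int\dot\zeta\la\cJ,w\ra\,dt$.
\end{lemma}

\begin{proof}
The operator $-J\partial_t-H_0$ is symmetric in space-time and commutes with $\fd$. By \eqref{EL},
\[
\int\zeta\la\cJ,\fd w\ra=\int\zeta\la\fd\cJ,w\ra-\int\dot\zeta\la w,J\fd w\ra .
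\]
The last integral is $O(K^C\eta)$, because $w$ is bounded in $L^2$. So it suffices to prove $\cB(\cJ,w)\approx0$. By Lemma \ref{leib},
\[
\cB(\cJ,w)=\cB(\cJ,w^\perp)\approx\cB\big(\cJ(Q)-\cJ(Q^\flat),w^\perp\big).
\]
This is at most $K^ChM^2$, by Lemma \ref{leib}(a), \eqref{d23} and Proposition \ref{loc}.
\end{proof}

\begin{lemma}\label{LC}
$|\fe s-s|\le K^Ch$.
\end{lemma}

\begin{proof}
The component $s_4$ is constant up to $O(h)$. For the others, fix $t_*$. Let $\bar\bq(y)$ solve $m\bar\bq''=-\nabla V^{eff}(\bar\bq)$ with initial position $\bq(t_*)$ and initial velocity $\bp(t_*)/(hm)$. By \eqref{newton} and Gronwall's lemma,
\[
(s_1,s_2,s_3)(t)=\bar\bq'(h(t-t_*))+O(h)\qquad\text{for }|t-t_*|\le\ell\le1/h .
\]
Differentiating the equation gives $|\bar\bq^{(j)}(y)|\le K^{Cj}$ for $1\le j\le k_0+1$ and $|y|\le1$. So on this interval $s$ agrees with a polynomial of degree less than $k_0$, up to $O(h)+(K^C\lambda)^{k_0}=O(h)$. The multiplier $\fe$ leaves polynomials unchanged, and the remaining times are handled by \eqref{tail}.
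\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} The assertions preceding (i) are contained in Lemma \ref{orb}. Since $\fd\sigma=h\fe s$ and $\fd s=\partial_t\fe s$, the equations \eqref{EL} give
\[
d\cH(Q)[\fd Q]=\la\cJ,\fd w\ra-\partial_t(\pi\cdot\fe s).
\]
Integrate against $\zeta$ and use Lemmas \ref{LA} and \ref{LB}. The result is
\[
\int\dot\zeta\,\Big(\cH-\tfrac12\la\cJ,w\ra+\pi\cdot\fe s\Big)\,dt\approx0 .
\]
Now $\cH-\frac12\la\cJ,w\ra=-\frac12s\cdot\pi+\frac12V^{eff}+O(h)$. By Lemma \ref{LC}, \eqref{sys} and \eqref{HZ}, the bracket is therefore
\[
\tfrac12s\cdot\pi+\tfrac12V^{eff}+O(K^Ch)=\tfrac12h^{-2}H(t)+\mathrm{const}+O(K^Ch).
\]
The constant disappears because $\int\dot\zeta=0$. Since $|\dot H|\lesssim h^4$, we have $\int\dot\zeta H\,dt=H(0)-H(t_1)+O(h^3)$. Hence
\[
|H(t_1)-H(0)|\le K^Ch^2\eta\le h^{2\nu}\Lambda^2,
\]
which proves \eqref{goal}. \qed

\section{The analytic case}\label{analytic}

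We now prove Theorem \ref{main2}; the parameters fixed in Section \ref{linear} are no longer in force. By (H5), $d=4$ and $L_d=0$. With $X=(\sigma,Z)$, the system \eqref{sys} becomes
\[
\dot X=h\cG(X,f),\qquad\dot f=\widetilde L_\sigma f+h\cF(X,f),\qquad\cG=(Z+h\cG_0,\cG_1).
\]
Let $\cX_k=W^{k,6/5}\cap H^k$. Let $\mathcal O_\delta$ be the complex $\delta$-neighbourhood of $\R^4\times\{|Z|\le R\}$, where $R$ is the bound of Lemma \ref{orb}.

The operator $\widetilde L:H^2\to L^2$ is injective and Fredholm of index zero, hence invertible. The identity $\widetilde L^{-1}=(JH_0)^{-1}(1-B\widetilde L^{-1})$ shows that its inverse maps $\cX_1$ to $\cX_3$. By \eqref{gev} with $s_0=1$, for some $\delta>0$ the maps $\cG$, $\cF\in\cX_1$ and $\widetilde L_\sigma^{-1}:\cX_1\to\cX_3$ are holomorphic and bounded, uniformly in $h$, for $X\in\mathcal O_\delta$ and $\|f\|_{\cX_3}<2$. For a map $\Psi(X)$ put
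\[
\mathrm{Res}(\Psi)=\widetilde L_\sigma\Psi+h\cF(X,\Psi)-h\,d\Psi\,\cG(X,\Psi).
\]

\begin{lemma}\label{slow}
There are $c>0$ and a map $\Psi$ such that, for real $X$ with $|Z|\le R$,
\[
\Psi(X)\in g_\sigma\cV_c,\qquad\|\Psi\|_{\cX_3}+\|d\Psi\|_{\cX_3}\lesssim h,\qquad\|\mathrm{Res}(\Psi)\|_{\cX_1}\lesssim e^{-2c/h}.
\]
\end{lemma}

\begin{proof}
Set $\Psi_0=0$ and $\Psi_{n+1}=\Psi_n-\widetilde L_\sigma^{-1}\mathrm{Res}(\Psi_n)$. The vector field of the system is tangent to the constraint $f\in g_\sigma\cV_c$. Thus $\mathrm{Res}(\Psi_n)$ satisfies the constraint if $\Psi_n$ does, and by induction all the $\Psi_n$ do.

Let $D$ be a large constant, and let $e_n$ be the supremum of $\|\Psi_{n+1}-\Psi_n\|_{\cX_3}$ on $\mathcal O_{\delta-nDh}$. Then $e_0\lesssim h$. As long as $\Psi_n$ and $\Psi_{n-1}$ are $O(h)$, Cauchy's estimates give $e_n\le C(D^{-1}+h)e_{n-1}\le e_{n-1}/2$. So the induction proceeds up to $n=\lfloor\delta/(2Dh)\rfloor$, and we take $\Psi=\Psi_n$.
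\end{proof}

\noindent\emph{Proof of Theorem \ref{main2}.} Let $T=e^{c/h}$ and $v=f-\Psi(X)$. Then $\dot v=\widetilde L_\sigma v+F$, with
\[
F=h\big(\cF(X,f)-\cF(X,\Psi)\big)-h\,d\Psi\big(\cG(X,f)-\cG(X,\Psi)\big)+\mathrm{Res}(\Psi).
\]
The pointwise bounds in the proof of Lemma \ref{adm} give $\|F\|_{L^{6/5}}\lesssim h\|v\|_{L^6}+e^{-2c/h}$. By Proposition \ref{lin}(b), $\|v\|_{T,L^6}\lesssim1$.

Put $\Phi(X)=b_\sigma+hg_\sigma(Z\cdot\xi)+h\Psi(X)$ and $\bar u=\Phi(X(t))$, so that $u=\bar u+hv$. By construction,
\[
J\nabla E(\bar u)=h\,d\Phi\,\cG(X,\Psi)+h\,\mathrm{Res}(\Psi),
\]
which is $O(h)$ in $\cX_1$. Consequently
\[
\dot{\bar u}-J\nabla E(\bar u)=h\,d\Phi\big(\cG(X,f)-\cG(X,\Psi)\big)-h\,\mathrm{Res}(\Psi).
\]
The first term on the right is $O(h^2\|v\|_{L^6})$ in $\cX_3$. Indeed $\partial_Z\Phi=O(h)$, and the $\sigma$ component of $\cG$ depends on $f$ only through $h\cG_0$.

Consider $\mathcal I=E(\bar u)+h\la\nabla E(\bar u),v\ra$. Using $\dot u=J\nabla E(u)$ and the skew-symmetry of $J$, we find
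\[
\dot{\mathcal I}=h\big\la E''(\bar u)\big(\dot{\bar u}-J\nabla E(\bar u)\big),v\big\ra
-\big\la J\nabla E(\bar u),\,\nl(u)-\nl(\bar u)-h\nl'(\bar u)v\big\ra .
\]
The last factor is pointwise $O(|hv|^2+|hv|^5)$, and $\cX_1\subset L^{3/2}\cap L^6$. Hence
\[
|\dot{\mathcal I}|\lesssim h^3\|v\|_{L^6}^2+e^{-2c/h},
\]
and $\mathcal I$ varies by $O(h^3)$ for $|t|\le T$.

Finally, $\Psi=O(h)$ and $\la g_\sigma\cL\xi_a,v\ra=\omega(g_\sigma A_ab,v)=0$. Therefore
\[
\mathcal I=E_0(b)+\tfrac{h^2}2\Big(\sum_{a\le4}c_aZ_a^2+V^{eff}(\bq)\Big)+O(h^3),
\]
and \eqref{HZ} concludes the proof. \qed

\appendix

\section{Proof of Lemmas \ref{eig} and \ref{wiener}}\label{appA}

Let $L^2_{\pm\mathsf a}=e^{\mp\mathsf a|x|}L^2$ and $\widehat G(z)=(z-JH_0)^{-1}$. After diagonalizing $J$, this operator consists of two scalar resolvents, with kernels proportional to $e^{-k|x-y|}/|x-y|$, $k=\sqrt{\cE\pm iz}$. We use the following classical facts, which come from this formula and the limiting absorption principle (see \cite{JK,ES}). As a map $L^2_{\mathsf a}\to L^2_{-\mathsf a}$, $\widehat G(z)$ is compact and extends holomorphically from $\mathrm{Re}\,z>0$ across the imaginary axis. Near the thresholds it is holomorphic in the variable $\sqrt{z\mp i\cE}$. For $0\le\mathrm{Re}\,z\le1$ and large $|z|$ it is $O(|z|^{-1/2})$, together with its derivatives.

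Let $B'$ be $JW$ or $B$. Then $JH_0+B'$ has no eigenvalue with positive real part. By the analytic Fredholm theorem, $(1-\widehat GB')^{-1}$ is meromorphic on $L^2_{-\mathsf a}$ in the same variables, with finitely many poles on the imaginary axis.

\medskip\noindent\emph{Proof of Lemma \ref{eig}.} Here $\mathsf a$ is chosen in terms of the decay of $b$ alone. If $Lv=i\tau v$ with $v\in L^2$, then
\[
\widehat G(i\tau+\delta)JWv=v-\delta\,\widehat G(i\tau+\delta)v\longrightarrow v\qquad(\delta\downarrow0).
\]
So $v$ lies in the kernel of $1-\widehat G(i\tau)JW$. This proves the finiteness assertions.

If $|\tau|\ne\cE$, each component of $v$ solves $(-\Delta-y)v=F$ with $y\neq0$ real and $F\in L^2_{\mathsf a}$. The Fourier transform $\hat F$ is holomorphic in a tube. If $y>0$, it vanishes on the sphere of radius $\sqrt y$ because $v\in L^2$, and hence on the nearby part of the complexified sphere. For either sign of $y$, $\hat v$ thus extends to a thinner tube, and the Paley--Wiener theorem gives exponential decay. \qed

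\medskip\noindent\emph{Proof of Lemma \ref{wiener}.} Let $\cT=\widehat GB$, so that $(1-\cT)^{-1}=1+(z-\widetilde L)^{-1}B$ for $\mathrm{Re}\,z>0$. The operator $\widetilde L$ is the direct sum of $-1$ and of an operator which is skew-adjoint in the energy norm. By the spectral theorem, $\delta(i\tau+\delta-\widetilde L)^{-1}$ converges strongly in $H^1$, as $\delta\downarrow0$, to the eigenprojection of $\widetilde L$ at $i\tau$. This projection is zero unless $\mu=1$ and $\tau=\pm\cE$.

Testing the leading Laurent coefficient on $C_c^\infty$, we conclude that $(1-\cT)^{-1}$ has no pole on the axis away from the thresholds. At the thresholds, the order of the pole in $\sqrt{z\mp i\cE}$ is at most $2$, and at most $1$ if $\mu<1$. If $\mu=0$ there is no pole. Indeed, a solution of $v=\cT(\pm i\cE)v$ satisfies $\widetilde Lv=\pm i\cE v$ and $\la x\ra^{-s}v\in L^2$ for all $s>1/2$. Applying $1-P_c$ gives $(1-P_c)v=0$. Thus $Lv=\pm i\cE v$, and $v=0$ by (H4).

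Take $z=1/T+i\tau$ and define $\cM$ by the symbol
\[
(1-\chi)(1-\cT)^{-1}=(1-\chi)\sum_{j=0}^3\cT^j+\cT\cdot(1-\chi)S,\qquad S=\cT^3(1-\cT)^{-1}.
\]
The kernel of $\cT$ is $O(\la t\ra^{-3/2})$ from $L^2_{-\mathsf a}$ to $Y_1$, and $Y_1\subset L^2_{-\mathsf a}$. The kernel of $\chi$ has mass $O(1)$ and first moment $O(1/\eta)$. As $\min(1,h|t|)$ is subadditive, it remains to estimate the kernel of $(1-\chi)S$ on $L^2_{-\mathsf a}$.

Away from the thresholds, $S$ and its derivatives are $O(\la\tau\ra^{-3/2})$. This region contributes a kernel $O(\la t\ra^{-3})$. Decompose the rest dyadically in the distance $\delta$ of $\tau$ from $\pm\cE$.

If $\mu>0$, then $\|\partial_\tau^jS\|\lesssim\delta^{-\mu-j}$, and only $\delta\gtrsim\eta$ occurs. The piece at distance $\delta$ has kernel $O(\delta^{1-\mu}\la\delta t\ra^{-3})$. The total mass is therefore $O(M)$ and the first moment is $O(M/\eta)$.

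If $\mu=0$, subtract from $S$ its value at the threshold, multiplied by a fixed cutoff. The dyadic pieces of the difference have kernels $O(\delta^{3/2}\la\delta t\ra^{-3})$, whose sum is $O(\la t\ra^{-3/2})$. In both cases the stated bounds follow. \qed

\section{Proof of Lemma \ref{saw}}\label{appB}

Put $K_1=K^3$. We first find $\widetilde\varpi\in\R^{d_0}$ and $\eta'\in[\eta,K^C\eta]$ such that:
\begin{itemize}
\item[(1)] $|l\cdot(\varpi-\widetilde\varpi)|+K_1\eta\le\eta'$ for $|l|_1\le K_1$;
\item[(2)] for $|l|_1\le2K_1$, either $l\cdot\widetilde\varpi=0$ or $|l\cdot\widetilde\varpi|\ge8\eta'$.
\end{itemize}
Start with $\widetilde\varpi=\varpi$, $\eta'=K_1\eta$ and an empty list of integer vectors. If some $l$ violates (2), add it to the list, and replace $\widetilde\varpi$ by its projection on the orthogonal complement of the list. The vector $l$ is independent of the previous ones, since they were orthogonal to $\widetilde\varpi$ and $l$ was not. Gram determinants of independent integer vectors are at least $1$, so $\widetilde\varpi$ moves by at most $8\eta'(2K_1)^{d_0}$. Multiplying $\eta'$ by a fixed power of $K$ restores (1). The process stops after at most $d_0$ steps.

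Let $\chi_0$ be an even cutoff of Gevrey class $2$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define
\[
r(\tau)=\sum_y(\tau-y)\,\chi_0\Big(\frac{\tau-y}{\eta'}\Big),
\]
where $y$ runs over the distinct values of $l\cdot\widetilde\varpi$ with $|l|_1\le K_1$. By (2) the summands have disjoint supports. Let $\fe$ have symbol $r(\tau)/\tau$, so that $\fd$ has symbol $ir(\tau)$. There are at most $K^C$ summands. Each of them, also after division by $\tau$, is a Gevrey bump at scale $\eta'$. This gives (a).

By (1), $r(\tau)=\tau-l\cdot\widetilde\varpi$ on a neighbourhood of $l\cdot\varpi+[-K_1\eta,K_1\eta]$. Hence $r(\tau+\tau')=r(\tau)+r(\tau')$ on a neighbourhood of $S_n\times S_{n'}$ when $n+n'\le K_1$. This gives (b). \qed

\end{document}
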